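# A short proof of global existence and subconvergence for the generalised Helfrich flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler proved that the generalised Helfrich flow of closed curves in ℝⁿ exists for all time and subconverges, modulo translations, to a critical point of a limiting functional. We give a short, self-contained proof under weaker hypotheses. In the constant-speed parametrisation the flow is semilinear, and one estimate controls derivatives of every order. A final, separate section treats full convergence.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $n\ge2$ and $\lambda>0$. Let $c:\mathbb R^n\to\mathbb R^n$ and $f:\mathbb R^n\to\mathbb R$ be smooth. For an immersion $\gamma:\mathbb T\to\mathbb R^n$ of length $L$, a prime denotes the arclength derivative, and $\tau=\gamma'$, $\kappa=\tau'$. The generalised Helfrich energy is

$$E(\gamma)=E_{c,f}(\gamma)=\frac12\int|\kappa-c(\gamma)-f(\gamma)\tau|^2\,ds+\lambda L .$$

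Let $V$ be its negative $L^2(ds)$-gradient. A *generalised Helfrich flow* is a smooth family of immersions $\Gamma$ with $\Gamma_t=V$.

**Theorem 1.** *Suppose that every derivative of $c$ and $f$ of order at least one is bounded. Then every smooth closed immersed curve generates a unique generalised Helfrich flow $\Gamma$, and this flow exists for all $t\ge0$.*

*Let $\gamma(\cdot,t)$ be the constant-speed reparametrisation with $\gamma(0,t)=\Gamma(0,t)$. Every sequence $t_j\to\infty$ has a subsequence along which, with $p_j=\gamma(0,t_j)$:*

1. *$\gamma(\cdot,t_j)-p_j$ converges smoothly to an immersion $\gamma_\infty$;*
2. *$c(\cdot+p_j)\to c_\infty$ and $f(\cdot+p_j)\to f_\infty$ in $C^\infty_{\rm loc}(\mathbb R^n)$, so the spontaneous curvatures $c(\gamma)+f(\gamma)\tau$ converge smoothly to $c_\infty(\gamma_\infty)+f_\infty(\gamma_\infty)\tau_\infty$;*
3. *$\gamma_\infty$ solves the Euler–Lagrange equation of $E_{c_\infty,f_\infty}$.*

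The lengths converge to a positive limit, so the arclength parametrisations converge as well.

### Previous results

For $c=0$ and constant $f$ this is the elastic flow. That case is due to Polden [P] for $n=2$ and to Dziuk, Kuwert and Schätzle [DKS] for all $n$.

The best previous result for non-constant data is Wheeler's main theorem [W, Theorem 1.6]. It gives global existence, and subconvergence along some sequence of times, under two assumptions:

- $f$ and all its derivatives are bounded;
- $c(y)=Ay+M$, where $A$ is positive semi-definite or $|A|\le\lambda$.

I know of no other proof of that theorem.

The standard method is that of [DKS]; see also [DP], [MPP] and, recently, [HSW]. It derives evolution equations for all normal derivatives $\nabla_s^m\kappa$ by induction and estimates them with multilinear Gagliardo–Nirenberg inequalities. Two more inductions recover full derivatives and control the parametrisation. Short-time existence comes from quasilinear parabolic theory. In [W] one must also control the commutator of $\nabla_s$ with $A$, and the cases $m=1$, $m=2$ and $m\ge3$ need separate long arguments.

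### What is new

We keep the principle of [P, DKS] that an $L^2$ bound on curvature lets a Sobolev energy estimate close. Three observations replace the machinery above.

- The spontaneous curvature contributes only an anisotropic length to $E$. The gradient therefore has just four terms in divergence form, and the particular shape of $c$ and $f$ plays no role in the higher estimates.
- At constant speed, the tangent satisfies $\tau_t=-\tau''''+R$, and arclength derivatives are multiples of ordinary derivatives. We estimate this one equation directly. There are no normal derivatives, commutators or conversion lemmas.
- In suitably weighted norms, the product and chain rules show that $R$ is half an order weaker than $\tau''''$. This works at every order, with no induction and no calculus of curvature polynomials.

The same formulation gives short-time existence by Picard iteration. The proof of Theorem 1, in Sections 2–5, thus quotes no result on geometric flows or parabolic systems. It also removes the conditions on $A$, the requirement that $c$ be affine, and the boundedness of $f$.

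The individual tools are known. The divergence form of the elastica equation is classical [LS]. Using constant speed to simplify the leading term goes back at least to [HLS]; see [MW] for a recent use in higher-order flows. The weighted norms are the usual semiclassical Sobolev norms.

**A remark on the definition.** As in [W, (5)], the flow is defined as the gradient flow of $E$. We compute the gradient afresh because the expanded formula in [W, Lemma 2.1] contains an error. For $c=0$ and constant $f$, that formula includes a term $-f\nabla_s\kappa$. But then $E=\frac12\int|\kappa|^2ds+(\lambda+\frac12f^2)L$, whose gradient has no such term.

## 2. The equation

### The gradient

Expand the square, use $\kappa\cdot\tau=0$, and integrate $-\tau'\cdot c(\gamma)$ by parts:

$$E=\int\Big(\tfrac12|\kappa|^2+\tfrac12|c+f\tau|^2+\tau\cdot Dc\,\tau+\lambda\Big)ds. \tag{1}$$

Thus $E=\frac12\int|\kappa|^2ds+\int F(\gamma,\gamma_x)\,dx$, where

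$$F(y,\xi)=\Big(\lambda+\tfrac12|c(y)|^2+\tfrac12f(y)^2\Big)|\xi|+f(y)\,c(y)\cdot\xi+\frac{\xi\cdot Dc(y)\,\xi}{|\xi|}.$$

The function $F$ is smooth for $\xi\neq0$ and positively $1$-homogeneous in $\xi$. Its derivatives will always be evaluated at $(\gamma,\tau)$.

For a variation $\delta\gamma=w$ we have

$$\delta(ds)=(\tau\cdot w')\,ds,\qquad \delta\tau=w'-(\tau\cdot w')\tau,\qquad \delta\kappa=(\delta\tau)'-(\tau\cdot w')\kappa .$$

Hence

$$\delta E=\int\Big(\kappa\cdot w''-\tfrac32|\kappa|^2\tau\cdot w'+F_\xi\cdot w'+F_y\cdot w\Big)ds,$$

and so

$$V=-\kappa''+Q,\qquad Q=\Big(F_\xi-\tfrac32|\kappa|^2\tau\Big)'-F_y. \tag{2}$$

Since $E$ is invariant under reparametrisation, $V$ is normal. Along the flow,

$$\frac{d}{dt}E=-\int|V|^2ds. \tag{3}$$

### Constant speed

From now on $\|\cdot\|_q$ is the norm of $L^q(\mathbb T,dx)$, and $\overline w=\int_{\mathbb T}w\,dx$.

Let $\gamma$ be the reparametrisation in Theorem 1, so that $w'=L^{-1}w_x$. Then $\gamma_t=V+\varphi\tau$ for a function $\varphi$ with $\varphi(0,t)=0$. Differentiating $|\gamma_x|=L$ in time gives $\dot L/L=\varphi'-\kappa\cdot V$. Averaging this identity, we obtain the system

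$$\gamma_t=V+\varphi\tau,\qquad \dot L=-L\,\overline{\kappa\cdot V},\qquad \varphi'=\kappa\cdot V-\overline{\kappa\cdot V},\qquad\varphi(0,t)=0. \tag{4}$$

Conversely, let $\gamma$ be a smooth solution of (4) with $|\gamma_x|=L$. The ordinary differential equation $\psi_t=-\varphi(\psi,t)/L$ on the compact circle has a smooth solution by diffeomorphisms, for any initial diffeomorphism, as long as $\gamma$ exists. Then $\Gamma(x,t)=\gamma(\psi(x,t),t)$ solves $\Gamma_t=V$. It therefore suffices to study (4).

Differentiating $\tau=\gamma_x/L$ and using (4) gives

$$\tau_t=V'+(\kappa\cdot V)\tau+\varphi\kappa. \tag{5}$$

By (2), this reads

$$\tau_t=-\tau''''+R,\qquad R=Q'+(\kappa\cdot V)\tau+\varphi\kappa. \tag{6}$$

## 3. Uniform estimates

Let $\gamma$ be a smooth solution of (4) on $[0,T)$ with $|\gamma_x|=L$ and initial energy $E_0$. By (3), $E\le E_0$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $E_0,\lambda,c,f,n$ and the number of derivatives involved.

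**Lemma 2.** *The quantities $L$, $L^{-1}$, $\|\kappa\|_2$, $|c(\gamma)|$ and $|f(\gamma)|$ are $\lesssim1$. So is every derivative of $F$ at $(\gamma,\tau)$.*

*Proof.* The definition of $E$ gives $\lambda L\le E_0$. Then (1) gives

$$\int|\kappa|^2ds+\int|c+f\tau|^2ds\le2E_0+2L\sup|Dc|\lesssim1 .$$

Since $\int\tau\,ds=0$, Wirtinger's inequality gives $4\pi^2\le L\int|\kappa|^2ds$. This bounds $L^{-1}$, and hence $\|\kappa\|_2$.

Let $p$ be a point of the curve. Along the curve, $c$ and $f$ differ from $c(p)$ and $f(p)$ by at most $CL$. Using $\int\tau\,ds=0$ again,

$$L\big(|c(p)|^2+f(p)^2\big)=\int|c(p)+f(p)\tau|^2ds\lesssim1 .$$

The last assertion now follows from the formula for $F$. ∎

The next lemma is the heart of the proof. It concerns a single time.

**Lemma 3.** *Fix an integer $k\ge0$ and define $\Lambda\ge1$ by $\Lambda^{k+3}=1+\|\kappa^{(k+3)}\|_2$. Then*

$$\|R^{(k)}\|_2\lesssim\Lambda^{k+5/2}.$$

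*Proof.* For $q\in\{2,\infty\}$ put

$$\|w\|_{i,q}=\max_{0\le j\le i}\Lambda^{-j}\|w^{(j)}\|_q .$$

The definition and the product rule give

$$\|w'\|_{i,q}\le\Lambda\|w\|_{i+1,q},\qquad \|vw\|_{i,q}\le2^i\|v\|_{i,\infty}\|w\|_{i,q},\qquad \|w\|_{i,2}\le\|w\|_{i,\infty}. \tag{7}$$

By Parseval's identity and Hölder's inequality,

$$\|\kappa^{(j)}\|_2\le\|\kappa\|_2^{1-j/(k+3)}\|\kappa^{(k+3)}\|_2^{j/(k+3)}\lesssim\Lambda^j\qquad(0\le j\le k+3).$$

Each component of $w=\kappa^{(j)}$ has mean zero and so vanishes somewhere. Hence $\|w\|_\infty^2\le2L\|w\|_2\|w'\|_2$. It follows that

$$\|\kappa\|_{k+3,2}\lesssim1,\qquad\|\kappa\|_{k+2,\infty}\lesssim\Lambda^{1/2}. \tag{8}$$

In particular, the $j$-th derivative of $(\gamma,\tau)$ is $O(\Lambda^j)$ for $1\le j\le k+2$. By the chain rule and Lemma 2,

$$\|\tau\|_{k+2,\infty}+\|F_\xi\|_{k+2,\infty}+\|F_y\|_{k+2,\infty}\lesssim1. \tag{9}$$

Applying (7)–(9) to (2), we read off in turn

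$$\big\||\kappa|^2\tau\big\|_{k+2,2}\lesssim\Lambda^{1/2},\qquad \|Q\|_{k+1,2}\lesssim\Lambda^{3/2},\qquad \|V\|_{k+1,2}\lesssim\Lambda^2,\qquad \|\kappa\cdot V\|_{k,2}\lesssim\Lambda^{5/2}.$$

By (4), $\|\varphi'\|_{k,2}\lesssim\Lambda^{5/2}$ and

$$\|\varphi\|_\infty\le2L\|\kappa\|_2\|V\|_2\lesssim\|V\|_2 . \tag{10}$$

Therefore $\|\varphi\|_{k,2}\le\|\varphi\|_2+\Lambda^{-1}\|\varphi'\|_{k,2}\lesssim\Lambda^2$. The three terms of $R$ now give

$$\|R\|_{k,2}\lesssim\Lambda\cdot\Lambda^{3/2}+\Lambda^{5/2}+\Lambda^2\cdot\Lambda^{1/2}\lesssim\Lambda^{5/2}.\qquad∎$$

**Proposition 4.** *For every $m$, both $\gamma_x$ and $\gamma_t$ are bounded in $C^m(\mathbb T)$, uniformly on $[0,T)$.*

*Proof.* Fix $k\ge0$. Put $Y=\|\partial_x^{k+2}\tau\|_2^2$ and $N=\|\tau^{(k+4)}\|_2=\|\kappa^{(k+3)}\|_2$. Lemma 3 says that $\|R^{(k)}\|_2\lesssim(1+N)^\theta$, where $\theta=\frac{k+5/2}{k+3}<1$. Integrate by parts twice and use (6):

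$$\tfrac12\dot Y=\int\partial_x^{k+4}\tau\cdot\partial_x^k\tau_t\,dx\le L^{2k+4}\big(-N^2+CN(1+N)^\theta\big)\le L^{2k+4}\big(C-\tfrac12N^2\big).$$

Wirtinger's inequality gives $Y\lesssim N^2$. So $\dot Y<0$ whenever $Y$ exceeds a fixed constant $C$, and $Y(t)\le\max\{Y(0),C\}$.

As $k$ is arbitrary, $\gamma_x=L\tau$ is bounded in every $C^m$. The bounds for $\gamma_t$ follow from (2), (4) and Lemma 2. ∎

## 4. Short-time existence

This step is taken as standard in [DKS] and [W]. In the present formulation it is short enough to include.

We use two textbook facts about Sobolev spaces on $\mathbb T$. For real $a\ge1$, composition with a smooth function is locally Lipschitz on $H^a$, and multiplication $H^a\times H^b\to H^b$ is bounded for $0\le b\le a$.

**Proposition 5.** *For every smooth constant-speed initial immersion, (4) has a unique smooth solution on a short time interval. It satisfies $|\gamma_x|=L$.*

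*Proof.* Treat $L>0$ as an independent unknown, initially equal to the length. Set $w'=L^{-1}w_x$, $\tau=\gamma'$ and $\kappa=\tau'$, without assuming $|\tau|=1$. Define $Q,V,\varphi$ by (2) and (4).

Change time by $dt=L^4d\sigma$. For $U=(\gamma,L)$, with $L$ viewed as a constant function of $x$, system (4) becomes

$$U_\sigma+\partial_x^4U=\mathcal N(U),\qquad\mathcal N(U)=\big(L^4(Q+\varphi\tau),\,-L^5\,\overline{\kappa\cdot V}\big).$$

Let $r\ge4$ be real. For immersed $\gamma\in H^r$ we have $Q\in H^{r-3}$, $\kappa\cdot V\in H^{r-4}$ and $\varphi\in H^{r-3}$. By the facts above, $\mathcal N$ is locally Lipschitz from $H^r$ to $H^{r-3}$ on the open set where $L>0$ and $\gamma$ is immersed.

Fourier series give $\|e^{-\sigma\partial_x^4}\|_{H^a\to H^{a+b}}\le C\sigma^{-b/4}$ for $b\ge0$ and $0<\sigma\le1$. This bound is integrable in $\sigma$ when $b<4$. Taking $b=3$, the contraction principle gives a unique solution in $C([0,\delta];H^4)$, for small $\delta$, of

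$$U(\sigma)=e^{-\sigma\partial_x^4}U(0)+\int_0^\sigma e^{-(\sigma-\eta)\partial_x^4}\mathcal N(U(\eta))\,d\eta .$$

Taking $b=7/2$, the same formula improves $U\in C([0,\delta];H^r)$ to $U\in C([0,\delta];H^{r+1/2})$. So $U$ is smooth in $x$ and, by the equation, in time.

It remains to show that $e=|\tau|^2-1$ vanishes. Euler's identity $F=\tau\cdot F_\xi$ gives $\tau\cdot(F_\xi'-F_y)=(\tau\cdot F_\xi-F)'=0$. Also $e'''=2\tau\cdot\kappa''+3(|\kappa|^2)'$. Thus (2) gives

$$2\tau\cdot V=-e'''-3(|\kappa|^2)'e-\tfrac32|\kappa|^2e' .$$

The derivation of (5) did not use $|\tau|=1$. Hence

$$e_t=(2\tau\cdot V)'+2(\kappa\cdot V)e+\varphi e'=-e''''+a_2e''+a_1e'+a_0e$$

with smooth coefficients $a_i$. Consequently

$$\tfrac12\tfrac d{dt}\|e\|_2^2\le-\|e''\|_2^2+C\|e\|_2\big(\|e''\|_2+\|e\|_2\big)\le C\|e\|_2^2 .$$

Since $e=0$ initially, Gronwall's inequality gives $e\equiv0$. ∎

## 5. Proof of Theorem 1

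**Global existence.** Proposition 5 gives a unique maximal solution of (4), defined on $[0,T)$. Suppose $T<\infty$. By Proposition 4, $\gamma(\cdot,t)$ converges in every $C^m$ as $t\uparrow T$. The limit has constant speed, which is positive by Lemma 2.

Restart the flow from this limit using Proposition 5. The joined solution is continuous in time with values in every $C^m$, so it is smooth by (4). This contradicts maximality. Hence $T=\infty$, and by Section 2 the flow $\Gamma$ is global too.

**Subconvergence.** By (3), the function $t\mapsto\int|V|^2ds$ is integrable on $[0,\infty)$. Its derivative is bounded, by (2), Lemma 2 and Proposition 4. Hence it tends to $0$.

Given $t_j\to\infty$, put $p_j=\gamma(0,t_j)$. The curves $\gamma(\cdot,t_j)-p_j$ are bounded in every $C^m$, and their speeds are bounded below. The maps $c(\cdot+p_j)$ and $f(\cdot+p_j)$ are bounded at the origin by Lemma 2, and their derivatives are bounded by hypothesis. The Arzelà–Ascoli theorem gives assertions 1 and 2 along a subsequence.

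Formula (2) is unchanged when the curve and the data $c,f$ are translated together, and it passes to the limit under these convergences. So $V(\cdot,t_j)$ converges to the negative gradient of $E_{c_\infty,f_\infty}$ at $\gamma_\infty$. Since $\int|V|^2ds\to0$, this gradient vanishes. ∎

## 6. Complement: full convergence

This section is not needed for Theorem 1. Wheeler's second theorem [W, Theorem 1.9] asserts convergence of the whole flow, without translations, in each of three cases:

- (i) $c$ and $f$ are constant;
- (ii) $A$ is invertible;
- (iii) $|f|>\sqrt3E_0/\pi$ on some annulus $R_0\le|y|\le R_0+E_0/(2\lambda)$.

Case (i) is the elastic flow, for which see also [MP]. We prove it, together with (ii) for analytic $f$. We then show that (ii) and (iii) fail for general smooth $f$.

**Theorem 6.**

*(a) In Theorem 1, suppose either that $c,f$ are constant, or that they are real analytic and $\gamma(0,t)$ is bounded along some sequence $t_j\to\infty$. Then $\gamma(\cdot,t)$ converges smoothly to a critical point of $E$.*

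*(b) There is a flow in $\mathbb R^4$ that satisfies the standing assumptions of [W] and both (ii) and (iii), but does not converge in any parametrisation.*

By Lemma 2, the boundedness in (a) is automatic if $|c|+|f|\to\infty$ at infinity. This includes case (ii).

*Proof of (a).* We use the abstract Łojasiewicz–Simon inequality ([C, Corollary 3.11]; see [MP, Corollary 3.2]) in the following form. Let $J$ be real analytic near a critical point $u_*$ in a Hilbert space $H$, and suppose that $d^2J(u_*):H\to H^*$ is Fredholm of index zero. Then there are $\alpha\in(0,\frac12]$ and $C$ such that

$$|J(u)-J(u_*)|^{1-\alpha}\le C\|dJ(u)\|_{H^*}\qquad\text{for }u\text{ near }u_* .$$

The use of constant-speed curves in this argument follows [RS] and [OS].

By Theorem 1 there are $t_j\to\infty$ and $q_j\in\mathbb R^n$ such that $\gamma(\cdot,t_j)-q_j$ converges smoothly to a critical point $\gamma_*$ of $E$. Here we take $q_j=p_j$ for constant data and $q_j=0$ otherwise. In both cases translation by $q_j$ preserves $E$, so $E(\gamma(\cdot,t))\downarrow E_*:=E(\gamma_*)$. We may assume $E>E_*$ at all times, since otherwise the flow becomes stationary.

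On immersions in $H^2(\mathbb T;\mathbb R^n)$ define

$$J(\gamma)=\int\Big(\frac{|\gamma_{xx}|^2}{2|\gamma_x|^3}+F(\gamma,\gamma_x)\Big)dx=E(\gamma)+\int\frac{(\partial_x|\gamma_x|)^2}{2|\gamma_x|^3}\,dx .$$

This functional is analytic, because $H^2\subset C^1$ and the integrand is quadratic in $\gamma_{xx}$ with coefficients analytic in $(\gamma,\gamma_x)$. At constant-speed curves, $J=E$ and $dJ=dE$.

The Hessian at $\gamma_*$ is $L_*^{-3}\int v_{xx}\cdot w_{xx}\,dx$ plus terms in which $v$ or $w$ carries at most one derivative. It is therefore a compact perturbation of an isomorphism. So $|E-E_*|^{1-\alpha}\le C\|V\|_2$ for smooth constant-speed curves in some $H^2$-ball $B$ about $\gamma_*$.

By (10), $\|\gamma_t\|_2\le C\|V\|_2$. Starting at $t_j$, and as long as $\gamma(\cdot,t)-q_j$ stays in $B$, identity (3) gives

$$\|\gamma_t\|_2\le C(E-E_*)^{\alpha-1}\|V\|_2^2\le-C\frac d{dt}(E-E_*)^\alpha .$$

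Thus $\|\gamma(\cdot,t)-\gamma(\cdot,t_j)\|_2\le\varepsilon_j:=C(E(\gamma(\cdot,t_j))-E_*)^\alpha$, and $\varepsilon_j\to0$. By interpolation with Proposition 4, the $H^2$-distance is at most $C(\varepsilon_j+\varepsilon_j^{1/2})$.

For large $j$, the curve $\gamma(\cdot,t)-q_j$ therefore never leaves $B$ after time $t_j$. Hence $\int_0^\infty\|\gamma_t\|_2\,dt<\infty$, and $\gamma$ converges in $L^2$. The convergence is smooth by Proposition 4, and the limit is critical because $\|V\|_2\to0$. ∎

*Proof of (b).* We embed the classical "Mexican hat" gradient flow [PdM, AMA]. In polar coordinates $(r,\vartheta)$ on $\mathbb R^2$, for $\frac14\le r<1$, put

$$h=e^{-u}\big(1-b\sin(\vartheta-u)\big),\qquad u=\frac1{1-r^2},\qquad b=\frac{r^2u_r^2}{1+r^2u_r^2}.$$

Extend $h$ to a smooth function $\mathbb R^2\to[0,1]$ that vanishes for $r\ge1$. On the spiral $\vartheta=u(r)$, the equation $\dot z=-\nabla h(z)$ reads

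$$\dot r=e^{-u}u_r(1-b)>0,\qquad\dot\vartheta=u_r\dot r.$$

So the spiral is a trajectory $z(t)$, and it accumulates at every point of the unit circle.

Write $y=(w,z)\in\mathbb C\times\mathbb R^2=\mathbb R^4$. Take $\lambda=1$, $c(y)=y$, and $f(y)=\sqrt{6-|y|^2+2h(z)}$ for $|y|\le2$. In this ball,

$$F(y,\xi)=(5+h(z))|\xi|+f(y)\,y\cdot\xi .$$

Consider circles $\gamma(x)=(\rho e^{2\pi ix},z)$. The second term of $F$ contributes $(f\circ\gamma)'\gamma-(\gamma\cdot\tau)\nabla f=0$ to $V$. Thus (2) gives

$$V=\Big(5+h(z)-\frac1{2\rho^2}\Big)\kappa-(0,\nabla h(z)).$$

The circles therefore solve the flow when

$$\dot\rho=\frac1{2\rho^3}-\frac{5+h(z)}\rho,\qquad\dot z=-\nabla h(z).$$

Take the spiral for $z(t)$ and let $\rho(0)=1$. The interval $[\frac14,1]$ is invariant for $\rho$, so the circles stay in $|y|\le\sqrt2$. Their centres $(0,z(t))$ do not converge, so neither do their images.

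Neither this solution nor $E_0$ depends on $f$ outside $|y|\le2$. Extend $f$ smoothly so that it equals a constant larger than $\sqrt3E_0/\pi$ for $|y|\ge3$. Then $f$ and all its derivatives are bounded, $A=I$, and both (ii) and (iii) hold. ∎
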